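\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools,booktabs}
\usepackage[margin=29mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{q}}

\title{Maximum $h$-scattered subspaces by interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $1\le h\le n-2$ and $g=\gcd(n,h+1)$. Giannoni and Neri showed that, for every $q$, the space $V(r,q^n)$ contains a maximum $h$-scattered $\F_q$-subspace if $(h+1)\mid rn$ and
\[
r\ge\frac{h+1}{g}\bigl(h(n-h-2)+1\bigr).
\]
We give a short, self-contained proof. We describe the standard subspace of $V(h+1,q^n)$ by a matrix over $\F_{q^n}\otimes\F_{q^g}$, write its entries as polynomials in a generator of $\F_{q^g}$, and replace that generator by a generator of $\F_{q^s}$, where $s=gr/(h+1)$. The determinants that govern the scattered property are nonzero polynomials, of degree too small to vanish at the new generator. This explicit construction covers the whole range apart from at most $g-2$ values of $r$, which occur only when $h+1$ or $n-h-1$ divides $n$. For these values $s$ is coprime to $g$, and a short form of the count of Giannoni and Neri applies. If $g>1$ and neither $h+1$ nor $n-h-1$ divides $n$, the construction also lowers the threshold.
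\end{abstract}

\maketitle

\section{Introduction}

Write $V(r,q^n)$ for a vector space of dimension $r$ over $\F_{q^n}$, and fix $h$ with $1\le h\le n-2$ and $h<r$. An $\F_q$-subspace $U$ is \emph{$h$-scattered} when it spans $V(r,q^n)$ over $\F_{q^n}$ and no $h$-dimensional $\F_{q^n}$-subspace contains $h+1$ vectors of $U$ that are independent over $\F_q$. Csajb\'ok, Marino, Polverino and Zullo \cite[Theorem~2.3]{CMPZ} bounded the dimension of such a subspace by
\[
\dim_{\F_q}U\le\frac{rn}{h+1}.
\]
A subspace meeting this bound is \emph{maximum}. For one to exist, $r$ must be \emph{admissible}, meaning that $(h+1)\mid rn$.

In coding theory, these subspaces are the $\F_{q^n}$-linear MRD codes of length $rn/(h+1)$, dimension $r$ and minimum distance $n-h$ \cite{ZZ,MNT}. Their existence is part of the linear MRD conjecture \cite[Conjecture~4.2]{NZ}.

The basic example is the \emph{standard block}
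\[
\{(u,u^q,\ldots,u^{q^h}):u\in\F_{q^n}\}\le V(h+1,q^n),
\]
which comes from Gabidulin codes \cite{Gabidulin}. Its direct sums handle the multiples $r$ of $h+1$ \cite{CMPZ}. Every admissible $r$ is known to occur for $h=1$ \cite{BBL,BL,BGMP,CMPZ17}, for $h=n-3$ \cite{CMPZ}, and for $(n,h)=(6,2)$ \cite{BGGMN}. For general $n$ and $h$, Giannoni and Neri proved the following.

\begin{theorem}[{\cite[Theorem~1.1]{GN}}]\label{thm:main}
Suppose that $1\le h\le n-2$, and put $g=\gcd(n,h+1)$. If
\[
(h+1)\mid rn\qquad\text{and}\qquad r\ge\frac{h+1}{g}\bigl(h(n-h-2)+1\bigr),
\]
then $V(r,q^n)$ contains a maximum $h$-scattered $\F_q$-subspace, for every prime power $q$.
\end{theorem}

Their proof takes a random matrix over $\F_{q^n}\otimes\F_{q^s}$, with $s=gr/(h+1)$, and counts the obstructions in its kernel. Most of the work is caused by the zero divisors of this algebra. It consists of a support inequality, proved by Galois descent and supermodularity, a classification of the equality case, and numerical estimates with a separate table for $n\le10$. The cases $h=1$ and $h=n-3$ are quoted from the literature. Giannoni \cite{Giannoni} has since carried the count for $\gcd(n,s)=1$ over to evasive subspaces and subspace designs, and refers to \cite{GN} for the sharper threshold in the scattered case.

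Our starting point is that the standard block is itself given by such a matrix, with $s=g$, and that this one matrix can be moved to $\F_{q^s}$ by polynomial interpolation. A bound on the degree of a determinant then gives the next result.

\begin{theorem}\label{thm:explicit}
Let $r$ be admissible, and put $s=gr/(h+1)$ and $\gamma=\gcd(g,s)$. If
\begin{equation}\label{eq:explicit}
s>(h+1)(n-h-1)\Bigl(1-\frac{\gamma}{g}\Bigr),
\end{equation}
then, for every $q$, the construction of Section~\ref{sec:explicit} gives a maximum $h$-scattered $\F_q$-subspace of $V(r,q^n)$.
\end{theorem}

Theorem~\ref{thm:explicit} already contains Theorem~\ref{thm:main} unless $g\ge3$ and one of $h+1$, $n-h-1$ divides $n$. Even then it misses at most $g-2$ values of $r$. For these we still use a count, but they all have $\gamma=1$, so the equality case of the support inequality cannot occur. The inequality itself follows in a few lines from the Moore determinant. Thus we need no descent, supermodularity, equality analysis or table of small cases, and we quote no earlier existence result.

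The description by matrices over $\F_{q^n}\otimes\F_{q^s}$ is taken from \cite{GN}. So are the statement of Lemma~\ref{lem:support}, and the count of scalar orbits and the estimate of the Gaussian coefficient in Proposition~\ref{prop:count}; we prove all that we use. Keeping a determinant nonzero by substituting an element of large degree is a familiar device. It is used for twisted Gabidulin codes in \cite{PRS}. Closest to our setting, Bartoli, Ghiandoni, Giannoni, Marino and Neri \cite{BGGMN} apply it to a different family, for $(n,h)=(6,2)$ and $r\ge5$ coprime to $6$. What we add is the interpolation of the standard block, which provides nonzero polynomials of small degree for all $n$ and $h$, and the short proof of Lemma~\ref{lem:support}.

Section~\ref{sec:criterion} sets up the matrix criterion. Theorem~\ref{thm:explicit} is proved in Section~\ref{sec:explicit}. Section~\ref{sec:count} deals with the remaining dimensions and deduces Theorem~\ref{thm:main}.

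\section{Kernel vectors and scattered subspaces}\label{sec:criterion}

Put
\[
k=h+1,\qquad \ell=k/g,\qquad t=n/g,\qquad\text{so that}\qquad kt=n\ell,\quad 1\le\ell<t.
\]
Since $\ell$ and $t$ are coprime, the admissible dimensions have the form $r=s\ell$ with $s$ an integer. All fields lie in one algebraic closure of $\F_q$, and all tensor products are over $\F_q$. The letter $D$ always denotes a $k$-dimensional $\F_q$-subspace of $\F_{q^n}$.

We shall make repeated use of the Moore determinant \cite{Moore}.

\begin{lemma}\label{lem:moore}
Let $Q$ be a power of $q$, let $x_1,\ldots,x_m$ be independent over $\F_Q$, and let $j$ run over $m$ consecutive integers. Then the matrix $(x_b^{Q^j})_{j,b}$ is invertible.
\end{lemma}
\begin{proof}
After applying a power of the Frobenius map, we may assume that $0\le j<m$. A relation among the rows would give a nonzero polynomial $\sum_jc_jX^{Q^j}$, of degree less than $Q^m$, vanishing at all $Q^m$ elements of $\langle x_1,\ldots,x_m\rangle_{\F_Q}$.
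\end{proof}

Let $R_s=\F_{q^n}\otimes\F_{q^s}$. It is a vector space over $\F_{q^n}$ through the first factor and over $\F_{q^s}$ through the second; in particular $R_s^\ell\cong V(s\ell,q^n)$. An $\ell\times t$ matrix $A$ over $R_s$ is \emph{good} if, for every $D$, the map
\begin{equation}\label{eq:map}
(D\otimes\F_{q^s})^t\longrightarrow R_s^\ell,\qquad y\longmapsto Ay,
\end{equation}
is injective. This map is $\F_{q^s}$-linear, and both spaces have dimension $kt=n\ell$ over $\F_{q^s}$. Hence it is injective if and only if it is bijective.

\begin{proposition}\label{prop:criterion}
If $A$ is good, then $U_A=A(1\otimes\F_{q^s})^t$ is a maximum $h$-scattered subspace of $V(s\ell,q^n)$.
\end{proposition}
\begin{proof}
Taking $D$ to contain $1$, we get $\dim_{\F_q}U_A=st=s\ell n/k$. The image of~\eqref{eq:map} lies in the $\F_{q^n}$-span of $U_A$, so $U_A$ spans $R_s^\ell$. Suppose that $k$ vectors $A(1\otimes z_b)$, independent over $\F_q$, satisfy a nontrivial relation with coefficients $\lambda_b\in\F_{q^n}$. Then $y=\sum_b\lambda_b\otimes z_b$ is nonzero and $Ay=0$. Since $\lambda_1,\ldots,\lambda_k$ lie in some $D$, this contradicts the injectivity of~\eqref{eq:map}.
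\end{proof}

\section{An explicit construction from the standard block}\label{sec:explicit}

We first write the standard block as a good matrix with $s=g$.

\begin{lemma}\label{lem:standard}
There is a good matrix over $R_g$ of the form $(I_\ell\mid B)$.
\end{lemma}
\begin{proof}
Since $\F_{q^g}\subseteq\F_{q^n}$, the rule $x\otimes z\mapsto(xz^{q^a})_{0\le a<g}$ defines a homomorphism of $\F_{q^n}$-algebras $R_g\to(\F_{q^n})^g$. It is bijective by Lemma~\ref{lem:moore}, applied to an $\F_q$-basis of $\F_{q^g}$. Choose an $\F_{q^g}$-basis $w_1,\ldots,w_t$ of $\F_{q^n}$, and define $A$ by
\[
A_{ij}=\bigl(w_j^{q^{gi+a}}\bigr)_{0\le a<g},\qquad 0\le i<\ell,\quad 1\le j\le t.
\]

Let $x_1,\ldots,x_k$ be a basis of $D$, and let $y=\sum_bx_b\otimes z_b$ with $z_b\in\F_{q^g}^t$. Put $u_b=\sum_jw_jz_{bj}$. As $z_{bj}^{q^g}=z_{bj}$, component $a$ of entry $i$ of $Ay$ equals $\sum_bx_bu_b^{q^{gi+a}}$. The exponent $m=gi+a$ runs from $0$ to $k-1$. Therefore $Ay=0$ implies
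\[
\sum_{b=1}^kx_b^{q^{-m}}u_b=0\qquad(0\le m<k).
\]
By Lemma~\ref{lem:moore} every $u_b$ is zero, and so $y=0$. Thus $A$ is good.

Let $C$ consist of the first $\ell$ columns of $A$. Component $a$ of $C$ is the Moore matrix of $w_1^{q^a},\ldots,w_\ell^{q^a}$ with $Q=q^g$, so $C$ is invertible over $R_g$. The matrix $C^{-1}A$ has the required form, and it has the same kernel as $A$.
\end{proof}

Now let $s\ge1$ and $\gamma=\gcd(g,s)$. Choose $\alpha$ and $\theta$ with
\[
\F_{q^g}=\F_{q^\gamma}(\alpha),\qquad \F_{q^s}=\F_{q^\gamma}(\theta).
\]
Each element of $\F_{q^g}$ is the value at $\alpha$ of a polynomial over $\F_{q^\gamma}$ of degree less than $g/\gamma$. Hence there is a matrix $B(X)$ over $\F_{q^n}\otimes\F_{q^\gamma}[X]$, with entries of degree less than $g/\gamma$, such that $B(\alpha)=B$. Here evaluation takes place in the second tensor factor. Set
\[
A(X)=\bigl(I_\ell\mid B(X)\bigr).
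\]
The subspace we construct is $U_{A(\theta)}$.

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Fix $D$, and choose $\F_q$-bases of $D$ and $\F_{q^n}$. In these bases, the map
\[
A(X)\colon(D\otimes\F_{q^\gamma}[X])^t\longrightarrow(\F_{q^n}\otimes\F_{q^\gamma}[X])^\ell
\]
is a square matrix of order $kt$ over $\F_{q^\gamma}[X]$. Let $P_D(X)$ be its determinant. Then $P_D(\alpha)$ and $P_D(\theta)$ are the determinants of the maps~\eqref{eq:map} defined by $A(\alpha)$ and $A(\theta)$. Since $A(\alpha)$ is good, $P_D$ is not the zero polynomial.

Only the $k(t-\ell)$ columns that come from $B(X)$ involve $X$. By~\eqref{eq:explicit},
\[
\deg P_D\le k(t-\ell)\Bigl(\frac g\gamma-1\Bigr)=\frac{k(n-k)}{\gamma}\Bigl(1-\frac\gamma g\Bigr)<\frac s\gamma.
\]
But $\theta$ has degree $s/\gamma$ over $\F_{q^\gamma}$, so $P_D(\theta)\ne0$. This holds for every $D$. Hence $A(\theta)$ is good, and Proposition~\ref{prop:criterion} applies.
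\end{proof}

\section{Auxiliary degrees coprime to \texorpdfstring{$g$}{g}}\label{sec:count}

Put $d=\gcd(n,s)$, and let $\Omega=\F_{q^{ns/d}}$ be the compositum of $\F_{q^n}$ and $\F_{q^s}$. For $j\in\Z$, consider the ring homomorphism
\[
\pi_j\colon R_s\longrightarrow\Omega,\qquad x\otimes z\longmapsto x^{q^j}z.
\]
We have $\pi_{j+n}(y)=\pi_j(y)$ and $\pi_{j+s}(y)=\pi_j(y)^{q^s}$, so whether $\pi_j(y)$ vanishes depends only on $j$ modulo $d$. The \emph{support} of an element or vector $y$ is the set of $j\in\Z/d\Z$ with $\pi_j(y)\ne0$. By Lemma~\ref{lem:moore}, applied to a basis of $\F_{q^n}$, only $0$ has empty support. Comparing cardinalities, we see that $(\pi_0,\ldots,\pi_{d-1})$ is an isomorphism $R_s\to\Omega^d$.

\begin{lemma}\label{lem:support}
For $T\subseteq\Z/d\Z$, the elements of $D\otimes\F_{q^s}$ with support contained in $T$ form an $\F_{q^s}$-space of dimension at most $k|T|/d$.
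\end{lemma}
\begin{proof}
Averaging over $d$ successive shifts, we find $k$ consecutive integers of which at most $k|T|/d$ have their residue in $T$. Let $x_1,\ldots,x_k$ be a basis of $D$. If $\sum_bx_b\otimes z_b$ has support in $T$, then each of the other integers $j$ in this interval gives an equation $\sum_bx_b^{q^j}z_b=0$. By Lemma~\ref{lem:moore} these equations are independent, so their solutions in $\Omega^k$ form a space of dimension at most $k|T|/d$. Vectors of $\F_{q^s}^k$ that are independent over $\F_{q^s}$ remain independent over $\Omega$, and the bound follows.
\end{proof}

From now on we write
\[
\mu=h(n-h-2)=(k-1)(n-k-1).
\]

\begin{proposition}\label{prop:count}
If $g\ge3$, $\gcd(g,s)=1$ and $s>\mu$, then there is a good matrix over $R_s$.
\end{proposition}
\begin{proof}
Since $\gcd(d,k)=\gcd(g,s)=1$, the divisor $d$ of $n=gt$ divides $t$. Choose $A$ uniformly at random, and let $\mathcal Y$ be the set of nonzero vectors of $\ker A$ that lie in some $(D\otimes\F_{q^s})^t$. We must show that $\mathcal Y$ can be empty.

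A fixed vector with support $T$ lies in $\ker A$ with probability $|\Omega|^{-\ell|T|}=q^{-stk|T|/d}$. By Lemma~\ref{lem:support}, the expected number of vectors of $\mathcal Y$ with support $T$ is therefore at most
\[
\gauss nk\,q^{\,st(\lfloor k|T|/d\rfloor-k|T|/d)}.
\]
For $|T|=d$ this is $\gauss nk$. For $0<|T|<d$ the number $k|T|/d$ is not an integer, so the exponent is at most $-st/d\le-s$.

The group $\F_{q^n}^*\times\F_{q^s}^*$ acts on $\mathcal Y$, the pair $(a,b)$ acting as multiplication by $a\otimes b$. If $(a,b)$ fixes $y$, then $a^{q^j}b=1$ whenever $\pi_j(y)\ne0$. In particular $b$ lies in $\F_{q^d}$ and determines $a$, so the stabilizer has order at most $q^d-1$. If $y$ has full support, then also $a^q=a$, and the order is at most $q-1$. The number of orbits is the sum of the orders of the stabilizers divided by the order of the group. Its expectation is thus at most
\[
E=\gauss nk\frac{(q-1)+(2^d-2)(q^d-1)q^{-s}}{(q^n-1)(q^s-1)},
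\]
and it suffices to prove that $E<1$.

Since $\prod_{i\ge2}(1-2^{-i})\ge\frac34\bigl(1-\sum_{i\ge3}2^{-i}\bigr)=\frac9{16}$, we have
\[
\gauss nk\frac{q-1}{q^n-1}=\prod_{i=2}^k\frac{q^{n-k+i-1}-1}{q^i-1}<\frac{16}9q^\mu\le\frac{16}9q^{s-1}.
\]
Consequently,
\[
E<\frac{16}{9q(1-q^{-s})}\Bigl(1+(2^d-2)\sum_{i=0}^{d-1}q^{i-s}\Bigr)
\le\frac89\cdot\frac{2^s+(2^d-2)(2^d-1)}{2^s-1}.
\]
The last expression is at most $1$ provided that
\begin{equation}\label{eq:last}
2^s\ge8(2^d-2)(2^d-1)+9.
\end{equation}
The right-hand side of~\eqref{eq:last} is $9$ for $d=1$, is $57$ for $d=2$, and is less than $2^{2d+3}$ for $d\ge3$. On the other hand, $g\ge3$ and $\ell(t-\ell)\ge t-1$ give
\[
s>\mu\ge(3\ell-1)\bigl(3(t-\ell)-1\bigr)\ge6t-8.
\]
As $t\ge\max\{2,d\}$ and $d\mid s$, we get $s\ge5$, $s\ge6$ and $s\ge2d+3$ in the three cases, respectively. This proves~\eqref{eq:last}.
\end{proof}

\subsection{Existence above the threshold}

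\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $r=s\ell$, so that $s>\mu$, and put $\gamma=\gcd(g,s)$. Since $k(n-k)=\mu+n-1$, the right-hand side of~\eqref{eq:explicit} equals
\begin{equation}\label{eq:compare}
\mu-1+g\bigl(t-\gamma\ell(t-\ell)\bigr).
\end{equation}
Now $\ell(t-\ell)\ge t-1\ge1$, and the first inequality is strict unless $\ell\in\{1,t-1\}$. So if $\gamma\ge2$ or $\ell\notin\{1,t-1\}$, then~\eqref{eq:compare} is less than $\mu$, and Theorem~\ref{thm:explicit} applies.

Otherwise $\gamma=1$, and~\eqref{eq:compare} equals $\mu+g-1=g(g-1)(t-1)$. Theorem~\ref{thm:explicit} still applies unless $\mu<s\le\mu+g-1$. In that case $g>1$, and $s$, being coprime to $g$, differs from the upper endpoint. Hence
\[
\mu<s\le\mu+g-2.
\]
This forces $g\ge3$, and Propositions~\ref{prop:count} and~\ref{prop:criterion} finish the proof.
\end{proof}

The condition $\ell\in\{1,t-1\}$ says that $h+1$ or $n-h-1$ divides $n$, which accounts for the exceptions described in the introduction. For $g>1$, Theorem~\ref{thm:explicit} alone gives every admissible
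\begin{equation}\label{eq:threshold}
r\ge\frac{g-1}{g^2}\,(h+1)^2(n-h-1),
\end{equation}
since at equality $s$ is a multiple of $g$. By~\eqref{eq:compare}, this threshold is smaller than that of Theorem~\ref{thm:main} whenever $\ell\notin\{1,t-1\}$. Table~\ref{tab:thresholds} gives some values.

\begin{table}[ht]
\centering
\begin{tabular}{@{}rrrrrr@{}}
\toprule
$n$&$h$&$g$&Theorem~\ref{thm:main}&bound~\eqref{eq:threshold}&$r$ left to the count\\
\midrule
8&3&4&10&12&11\\
12&5&6&26&30&29\\
10&3&2&32&24&none\\
15&5&3&82&72&none\\
22&9&2&500&300&none\\
\bottomrule
\end{tabular}
\medskip
\caption{Thresholds for $r$. The last column lists the dimensions in the range of Theorem~\ref{thm:main} that Theorem~\ref{thm:explicit} does not cover.}\label{tab:thresholds}
\end{table}

\end{document}
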